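\documentclass[aps,prx,notitlepage,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{Exact large-spin energy and self-generated $120^\circ$ order of a hole\\ in the triangular-lattice $t$-$J$ model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Photoemission from a triangular Mott antiferromagnet is predicted to depend strongly on the sign of the hopping $t$, with a light polaron at momentum $K$ for $t>0$. The evidence comes from Born-type approximations about an assumed order and from finite-size numerics. We study the full spin-$S$ $t$-$J$ model without assuming any order, and prove results that hold in the thermodynamic limit as $S\to\infty$. For $t>0$ and small $J/t$ the one-hole threshold is $-3t-(21-36\sqrt3/\pi)\,t/2S+o(t/S)$. Although all three-sublattice textures are classically degenerate, every ground state has $120^\circ$ order around the hole, with a saturated moment on the hole's sublattice. This establishes Haerter--Shastry kinetic antiferromagnetism at large spin. At $S=1/2$ the formula gives $-4.152t$, within one percent of published numerics. We also prove the spectroscopic asymmetry: half of the weight at $K$ lies at the threshold for $t>0$, whereas for $t<0$ an interval of width $9|t|/2$ above the threshold is asymptotically dark.
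\end{abstract}
\maketitle

\section{Introduction}

A single charge in a Mott insulator is the simplest probe of the competition between motion and magnetism. On the triangular lattice the outcome depends on the sign of $t$, and both cases are now accessible with cold atoms~\cite{Prichard,Lebrat} and moir\'e materials~\cite{Ciorciaro,Tao}. Chen, Chen and Zhu~\cite{CCZ} predicted the spectroscopic signature. Using the self-consistent Born approximation (SCBA) and the density matrix renormalization group (DMRG) on cylinders of width six, they found a light polaron at $K$ for $t/J=5$ and a heavy one with little weight for $t/J=-5$.

The analytic theories of these polarons~\cite{Azzouz,Trumper,Vojta,CCZ,Kraats} start from the $120^\circ$ order produced by superexchange. When $J\ll|t|$, however, the hole itself decides the order around it. For $t<0$ it favors a ferromagnet~\cite{Nagaoka}. For $t>0$, Haerter and Shastry~\cite{HS} found numerically that it generates $120^\circ$ order even at $J=0$, and Sposetti \emph{et al.}~\cite{Sposetti} found that this order is saturated. To our knowledge neither observation has a controlled derivation. The difficulty is that the $120^\circ$ state and the ferromagnet have the same classical energy $-3t$~\cite{Sposetti,ZB}, so the selection is a quantum effect.

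In this paper we solve the selection problem at large spin. We obtain the polaron energy through order $1/S$ in closed form, with matching upper and lower bounds. The lower bound covers all spin backgrounds and forces saturated $120^\circ$ correlations around the hole. We then prove the photoemission asymmetry with error bounds that do not depend on the lattice size and remain valid as $J\to0$. The theorems are asymptotic in $S$, and the comparison with $S=1/2$ is an extrapolation.

\section{Model Hamiltonian}

We use an $L\times L$ triangular torus with $L$ a multiple of $3$, $N=L^2$ sites and adjacency matrix $A$. Put $n=2S$. At half filling each site carries $n$ Schwinger bosons $b_{j\sigma}$, and a hole is a site with $n-1$ bosons. The operator $c_{j\sigma}=b_{j\sigma}/\sqrt n$ maps the half-filled space to the states with the hole at $j$. Its adjoint annihilates states with the hole elsewhere. The Hamiltonian is
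\begin{equation}
H=H_t+H_J=t\sum_{i,j,\sigma}A_{ij}\,c_{i\sigma}c^\dagger_{j\sigma}+J\sum_{\langle ij\rangle}\mathbf S_i\cdot\mathbf S_j,\qquad J\ge0 .
\end{equation}
This is the usual slave-fermion extension of the $t$-$J$ model~\cite{KLR}. At $S=1/2$ it is exactly the model of Ref.~\cite{CCZ}, with the same sign of $t$. Reversing that sign exchanges hole and electron doping. The threshold is $E=E_1-E_0$, where $E_1$ and $E_0$ are the ground-state energies with one hole and with none.

Let $\delta_1=(1,0)$, $\delta_{2,3}=(-\frac12,\pm\frac{\sqrt3}2)$, $K=(\frac{4\pi}3,0)$ and $q_\nu=q\cdot\delta_\nu$. Define
\begin{equation}
a(q)=\sum_{\nu}(1-\cos q_\nu),\quad d(q)=\sqrt3\sum_\nu\sin q_\nu,\quad \chi=\frac da,\quad \Omega=a(1-\chi^2).
\end{equation}
The matrix $w=A+3$ has Fourier symbol $w(q)=9-2a(q)\in[0,9]$, which vanishes only at $\pm K$. Moreover
\begin{equation}
w_\pm(q):=w(q\pm K)=a\pm d,\qquad 1/w_\pm=(1\mp\chi)/\Omega. \label{wpm}
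\end{equation}
Thus $|\chi|\le1$; also $\chi$ is odd and $\Omega$ is even. We write $\int_q$ for the Brillouin-zone average and $\hat y(q)=\sum_r y(r)e^{-iq\cdot r}$. Constants $C$ are independent of $S,L,t,J$.

\section{Magnetic polaron theory}

Represent half-filled states as polynomials $F(z)$, homogeneous of degree $n$ in each spinor $z_j\in\mathbb C^2$. Then $b^\dagger_{j\sigma}$ is multiplication by $z_{j\sigma}$, and $\|F\|^2=\int|F|^2dz$, integrated over unit spinors. Let $\mathbf s_j$ be the Bloch vector of $z_j$.

For a normalized one-hole state $\Psi=\oplus_j\Psi_j$ set $f_{j\sigma}=c^\dagger_{j\sigma}\Psi_j$. The spinor $f_j(z)$ is then \emph{parallel to} $z_j$. Since $\sum_\sigma c_{j\sigma}c^\dagger_{j\sigma}=1+1/n$ on $\Psi_j$, we have exactly
\begin{equation}
\langle H_t\rangle=t\,(\mathcal Q-3\|f\|^2),\qquad \|f\|^2=1+\frac1n,\qquad \mathcal Q=\int Q(f(z))\,dz, \label{exact}
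\end{equation}
where
\begin{equation}
Q(h)=\langle h,wh\rangle=\frac12\sum_\triangle|h_\triangle|^2,\qquad h_\triangle=\sum_{j\in\triangle}h_j .
\end{equation}
The sum runs over all elementary triangles.

The zeros of $Q$ are the three-sublattice fields whose three values sum to zero. Any three spinors are linearly dependent, so \emph{every} three-sublattice texture admits such a field and has classical energy $-3t$. The degeneracy is lifted at order $1/S$, where the relevant constant is
\begin{equation}
\kappa=\int_q\frac{d^2}{a}=21-\frac{36\sqrt3}{\pi}=1.152\ldots,\qquad e_*=\int_q\Omega=3-\kappa . \label{kappa}
\end{equation}
To describe the order we use the hole--spin--spin correlator
\[
g(r,r')=\sum_i\langle\Psi_i|\mathbf S_{i+r}\cdot\mathbf S_{i+r'}|\Psi_i\rangle,\qquad r\ne r',\quad r,r'\neq0 .
\]

\begin{theorem}\label{T1}
Let $t>0$, and let $S\to\infty$ with $L^2/S\to\infty$ and $JS^{7/2}/t\to0$. In particular, $J=0$ is allowed and $L$ may be sent to infinity first.

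(a) The threshold is
\begin{equation}
E=-3t-\Big(21-\frac{36\sqrt3}\pi\Big)\frac t{2S}+o(t/S). \label{main}
\end{equation}

(b) In every one-hole ground state, $g(r,r')/S^2-\cos K\!\cdot\!(r-r')\to0$, uniformly for $|r|,|r'|\le S^{1/7}$.

(c) For fixed $r,r'$ on the sublattice of the hole, $g(r,r')=S^2-o(S)$ in every one-hole ground state.
\end{theorem}

Part (c) says that the zero-point reduction of order $S$, familiar from Heisenberg spin-wave theory, is absent. The theorem also locates the hole in momentum space. For $n^h(k)=\sum_\sigma\|c^\dagger_{k\sigma}\Psi\|^2$ we have $\sum_kw(k)n^h(k)=\mathcal Q=(e_*+o(1))/n$. Hence $n^h$ is concentrated within $O(S^{-1/2})$ of $\pm K$.

The upper bound in (a) comes from a $120^\circ$ product state in which the hole binds one magnon, with momentum-space amplitude $\chi$ (Appendix~\ref{AppA}). The lower bound is the main step (Appendix~\ref{AppB}). Because $f$ is holomorphic, the spins cannot sit exactly on a classical minimum. We show that, with overwhelming probability, they pay the full zero-point energy of whichever texture they are near. That energy is at least $e_*/n$, and is strictly larger unless the texture is the $120^\circ$ state.

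\section{Photoemission and tunneling spectroscopies}

For $J>0$ let $\Psi_0$ be any half-filled ground state. With $c_{k\sigma}=N^{-1/2}\sum_je^{-ik\cdot j}c_{j\sigma}$, the spectral function
\[
\mathcal A(k,\omega)=\sum_\sigma\langle\Psi_0|c^\dagger_{k\sigma}\,\delta(\omega-H+E_0)\,c_{k\sigma}|\Psi_0\rangle
\]
has unit weight. Put $\omega_0(q)=t[a(q)-3]$ and $\omega_\pm=\omega_0(k\pm K)$.

\begin{theorem}\label{T2}
For either sign of $t$ and all $S,L,k$ and $J>0$,
\begin{align}
\int(\omega-\omega_+)^2(\omega-\omega_-)^2\mathcal A\,d\omega&\le C\,(t^2+J^2S^2)\,(t^2/S+J^2S^2),\label{m4}\\
\Big|\int\omega\mathcal A\,d\omega-\tfrac12(\omega_++\omega_-)\Big|&\le C\,(|t|/\sqrt S+JS).\label{m1}
\end{align}
If $S,L\to\infty$ and $JS^2/|t|\to0$, then $E/|t|\to-3$ for $t>0$ and $E/|t|\to-6$ for $t<0$.
\end{theorem}

The proof, in Appendix~\ref{AppC}, does not assume long-range order. In the stated limit Eq.~\eqref{m4} confines the weight to $\omega_\pm$, and Eq.~\eqref{m1} divides it equally. Thus $\mathcal A\to\frac12\delta(\omega-\omega_+)+\frac12\delta(\omega-\omega_-)$ weakly, with energies in units of $|t|$.

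For $t>0$ the bottom of this band is $-3t$, reached at $k=\pm K$. It coincides with the threshold, so half of the weight at $K$ lies within $o(t)$ of the ground state.

For $t<0$ the bottom is $-3|t|/2$, while the threshold is $-6|t|$. For any fixed $\epsilon>0$, Eq.~\eqref{m4} shows that the weight below $-(\frac32+\epsilon)|t|$ is $O(1/S)$ at every momentum.

The tunneling spectrum $N^{-1}\sum_k\mathcal A$ tends to the density of states of $\omega_0$. Its van Hove singularity lies $4t$ above the band bottom for $t>0$, but only $|t|/2$ above it for $t<0$.

\section{Comparison with numerical results}

Setting $S=1/2$ in Eq.~\eqref{main} and dropping the remainder gives
\[
E\approx-(24-36\sqrt3/\pi)\,t=-4.152\,t .
\]
The published extrapolations at $J=0$ are $(-4.183\pm0.005)t$ from exact diagonalization~\cite{HS} and $(-4.178\pm0.001)t$ from DMRG~\cite{Sposetti}. The first correction therefore accounts for about $98\%$ of the shift from $-3t$. We have no bound on the remainder at $S=1/2$, so this agreement is an observation.

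The concentration of $n^h$ at $\pm K$ matches the hole pockets of Ref.~\cite{CCZ}. For $t<0$ that work finds the lowest state at $K/2$, which is a saddle point of the large-$S$ band. Our results do not decide whether it becomes the minimum at $S=1/2$.

\section{Summary and outlook}

At large spin we have determined the energy of the light polaron through order $1/S$, shown that it generates its own saturated $120^\circ$ order, and proved the asymmetry of the spectra. The correlator $g$ is the observable measured in quantum gas microscopes~\cite{Prichard,Lebrat}.

Three questions remain open. The first is the extension to $S=1/2$. The second is order at infinite distance for fixed $S$. The third is whether the threshold line, which we control at resolution $o(t)$, contains a true pole.

\appendix

\section{Upper bound and the exchange term}\label{AppA}

For a nonzero spinor $\varphi$ put $\varphi^\perp=(-\bar\varphi_2,\bar\varphi_1)$. The stereographic coordinate of $z$ about $\varphi$ is
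\begin{equation}
\alpha=\langle\varphi^\perp,z\rangle/\langle\varphi,z\rangle . \label{alpha}
\end{equation}

\emph{The constant.} Since $q_1+q_2+q_3=0$,
\[
\frac{d^2}3=\frac12\sum_\nu(1-\cos2q_\nu)-\sum_{\mu<\nu}[1-\cos(q_\mu-q_\nu)]+\sum_\nu(1-\cos q_\nu).
\]
The integral $\int_q(1-\cos q\cdot r)/a$ is the resistance between $0$ and $r$ in the triangular network of unit resistors. For first, second and third neighbors it equals~\cite{Atkinson}
\[
\varrho_1=\tfrac13,\qquad \varrho_2=\tfrac{2\sqrt3}\pi-\tfrac23,\qquad \varrho_3=\tfrac83-\tfrac{4\sqrt3}\pi .
\]
Hence $\kappa=9(\varrho_3/2-\varrho_2+\varrho_1)$, which is Eq.~\eqref{kappa}.

\emph{Trial state.} Let $\zeta_j=(e^{iK\cdot j},e^{-iK\cdot j})/\sqrt2$, and let $\alpha_j$ be the coordinate about $\zeta_j$. Let $F_0\propto\prod_j\langle\zeta_j,z_j\rangle^n$ be normalized. Take a finitely supported $x$ with $\hat x$ real and odd, and set
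\begin{equation}
f_j=F_0\,(\zeta_j+\alpha_j\zeta_j^\perp)(1+X_j),\qquad X_j=\sum_mx(j-m)\alpha_m .
\end{equation}
Because $x(0)=0$, this is $z_j$ times a polynomial of the correct degrees. The vectors $F_0$, $\alpha_jF_0$ and $\alpha_j\alpha_mF_0$, for distinct sites, are orthogonal with squared norms $1$, $1/n$ and $1/n^2$.

The term of $f_j/F_0$ linear in $\alpha$ is $(e^{iK\cdot j}(X_j-\alpha_j),\,e^{-iK\cdot j}(X_j+\alpha_j))/\sqrt2$. For neighbors, $\langle\zeta_i,\zeta_j\rangle=\langle\zeta^\perp_i,\zeta^\perp_j\rangle=-\frac12$. Using Eq.~\eqref{wpm} and $\int_qa=3$, and summing over the six neighbor vectors $\delta$, we get
\[
\sum_\delta\langle f_j,f_{j+\delta}\rangle=-3+\frac1n\int_q[(a-3)\hat x^2-2d\hat x]+\frac1{2n^2}\sum_\delta|x(\delta)|^2,
\qquad \|\Psi_j\|^2=1+\frac1n\int_q\hat x^2 .
\]
The kinetic energy of the normalized state is therefore
\[
-3t+\frac tn\int_q(a\hat x^2-2d\hat x)+O(t/n^2).
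\]
As $\hat x\to\chi$ in $L^2$, the integral tends to $-\kappa$.

Now multiply $f_j$ by a smooth real envelope of radius $R_0$. The overlaps above are translation invariant, so this costs $O(t/R_0^2)$. Use the trial state in a box of side $O(R_0)$, and the reduced density matrix of a half-filled ground state outside it.

Write $H_J=J\sum h_\triangle^J$ over upward triangles, with $h^J_\triangle=\frac12(\mathbf S_\triangle^2-\sum_{j\in\triangle}\mathbf S_j^2)$. At half filling $h_\triangle^J\ge-\frac32S(S+1)$. Inside the box the trial state has at most one flipped boson, so $\langle\mathbf S_\triangle^2\rangle\le CS$ and each triangle costs at most $CJS$. Each of the $O(R_0)$ boundary triangles costs at most $CJS^2$. The total additional energy is at most
\[
C\,[\,t/R_0^2+JSR_0^2+JS^2R_0\,].
\]
Under the hypotheses of Theorem~\ref{T1} this is $o(t/S)$ if $R_0^2/S\to\infty$ slowly enough. This proves the upper bound in (a).

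\emph{Lower bound on the exchange.} With the hole at $j$ one has $\sum_\sigma c_{j\sigma}\mathbf S_jc^\dagger_{j\sigma}=\frac{n+2}n\mathbf S_j$. Applying $H_J\ge E_0$ to the vectors $f_{j\sigma}$ gives
\[
\langle H_J\rangle+\frac J{n+1}\sum_\delta\langle\mathbf S_j\cdot\mathbf S_{j+\delta}\rangle\ge E_0 .
\]
Since $\mathbf S_j\cdot\mathbf S_{j+\delta}\le S(S-\frac12)$, it follows that on the one-hole space
\begin{equation}
H_J\ge E_0-3JS . \label{HJ}
\end{equation}
By Eq.~\eqref{exact} and the upper bound, every ground state in Theorem~\ref{T1} thus satisfies
\begin{equation}
n\mathcal Q/\|f\|^2\le e_*+o(1). \label{Qup}
\end{equation}

\section{Lower bound and selection of the order}\label{AppB}

\subsection{An uncertainty bound}

\begin{lemma}\label{L1}
Let $\mathbb P$ be the probability measure proportional to $\sum_\nu|F_\nu(z)|^2dz$, for half-filled states $F_\nu$. Fix a set $B$ of sites, a reference spinor at each of them, and a nonzero matrix $R\ge0$ on $\mathbb C^B$. With $n'=n+2$ and $\rho,\gamma>0$,
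\[
\mathbb P\Big(\max_{j\in B}|\alpha_j|\le\rho,\ \ n'\alpha^\dagger R\alpha\le\tr R-\gamma\Big)\le\exp\Big(\frac{|B|n'\rho^4}2-\frac{\gamma^2}{2\tr R^2}\Big).
\]
\end{lemma}

\begin{proof}
It suffices to fix $\nu$ and the spins outside $B$. The density of $\alpha$ is then proportional to $|P(\alpha)|^2\prod_j(1+|\alpha_j|^2)^{-n'}$, with $P$ a polynomial. For $x\ge0$,
\[
e^{-n'x}\le(1+x)^{-n'}\le e^{-n'x+n'x^2/2}.
\]
So the probability is at most $e^{|B|n'\rho^4/2}$ times its value for the normalized density proportional to $|P|^2e^{-n'|\alpha|^2}$.

Diagonalize $R$ by a unitary map, and call the eigenvalues $r_k$. Monomials are orthogonal for all diagonal Gaussian weights. Hence, for $\lambda>0$,
\[
\mathbb E\,e^{-\lambda n'\alpha^\dagger R\alpha}\le\prod_k(1+\lambda r_k)^{-1}\le e^{-\lambda\tr R+\lambda^2\tr R^2/2}.
\]
Apply Markov's inequality with $\lambda=\gamma/\tr R^2$.
\end{proof}

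\subsection{Zero-point energy of an arbitrary texture}

Let $\Lambda$ be an $\ell\times\ell$ parallelogram with $\ell$ a multiple of $3$. Let $Q_\Lambda$ be the part of $Q$ from triangles inside $\Lambda$. Its normalized zero modes form a seven-dimensional sphere,
\[
\varphi_j=ue^{iK\cdot j}+ve^{-iK\cdot j},\qquad u,v\in\mathbb C^2,\quad|u|^2+|v|^2=1 .
\]
Put
\[
p_j=|\varphi_j|^2=1+2\re(\langle u,v\rangle e^{-2iK\cdot j}),\qquad \mu=|u|^2-|v|^2,\qquad D(\varphi)=\mu^2+|\langle u,v\rangle|^2 .
\]
The modes with $D=0$ are the $120^\circ$ states.

The hole may avoid one sublattice, whose spins are then unconstrained. We therefore fix $p_0\in(0,\frac12)$ and keep only $B=\{j\in\Lambda:p_j\ge p_0\}$. Define a Hermitian matrix $R=R_\varphi\ge0$ on $\mathbb C^B$ by
\begin{equation}
\alpha^\dagger R\alpha=\min\{Q_\Lambda(h):\ \langle\varphi_j^\perp,h_j\rangle=p_j\alpha_j\ \text{ for all }j\in B\}. \label{R}
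\end{equation}
The choice $h_j=\alpha_j\varphi_j^\perp$ on $B$, and zero elsewhere, shows that $R\le18$.

\begin{lemma}\label{L2}
There is $c_0>0$ with the following property. For each $\epsilon>0$ one can choose $p_0$ so that, for all large $\ell$ and all $\varphi$,
\[
\tr R_\varphi\ge\ell^2\,[\,e_*+c_0D(\varphi)-\epsilon\,].
\]
\end{lemma}

\begin{proof}
Let $\hat y$ be $ww_+w_-$ times a real trigonometric polynomial. Let $\xi$ be the three-sublattice field equal to $\varphi^\perp$ on the sublattices in $B$ and zero elsewhere. For a site $m$ put $Y_j=y(j-m)\xi_j$.

The product $ww_+w_-$ is $K$-periodic, so $Y=wZ$ with $Z$ supported within a fixed distance of $m$. If $m$ is far enough from the boundary, $Q_\Lambda(h-Z)\ge0$ gives
\[
Q_\Lambda(h)\ge2\re\langle Y,h\rangle-\int_q|\hat Y|^2/w .
\]
Take for $h$ the minimizer in Eq.~\eqref{R} with $\alpha_j=\delta_{jm}$. Then $\langle Y,h\rangle=y(0)p_m$. If $m\notin B$, take $h=0$ and set $R_{mm}=0$.

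Replacing $\xi$ by $\varphi^\perp$ changes the bound by $O(\sqrt{p_0})$ at fixed $y$. After this replacement,
\[
e^{iq\cdot m}\hat Y(q)=u^\perp e^{-iK\cdot m}\hat y(q+K)+v^\perp e^{iK\cdot m}\hat y(q-K).
\]
Equation~\eqref{wpm} now gives $R_{mm}\ge T_m[\hat y]-O(\sqrt{p_0})$, where
\begin{equation}
T_m[\hat y]=2p_m\int_q\hat y-\int_q\frac{\hat y^2(1+\mu\chi)}\Omega-(p_m-1)\int_q\frac{\hat y(q+K)\hat y(q-K)}{w(q)} .
\end{equation}

The functional $T_m$ is continuous on real $L^2(dq/\Omega)$, uniformly in $\varphi$. The allowed $\hat y$ are dense in that space, because $(ww_+w_-)^2/\Omega$ is bounded and positive almost everywhere. Fix approximations to $\Omega$ and $\Omega\chi$, and then take $p_0$ small. Up to an error $\epsilon/2$, we may then use any combination of these two functions with bounded coefficients. We make two choices. A bar denotes the average of $m$ over the three sublattices, so that $\bar p=1$.

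(i) For $\hat y=\Omega(1-\mu\chi)$, the oddness of $\chi$ gives
\[
\bar T=e_*+\mu^2\int_q\Omega\chi^2 .
\]

(ii) Let $\tilde p_m=p_m-1\in[-1,1]$ and $\hat y=(1+\tau\tilde p_m)\Omega$. Put $e'=\int_q\Omega(q+K)\Omega(q-K)/w(q)\ge0$. Since $\int_q\Omega(q\pm K)^2/w(q)=e_*$, the Cauchy--Schwarz inequality gives $e'\le e_*$. The inequality is strict because $\Omega$ is not $K$-periodic: $\Omega=4$ at $(2\pi,0)$ and $\Omega=8/5$ at $(2\pi,0)+K$. Then
\[
\bar T=e_*+2\tau(e_*-e')\overline{\tilde p^2}-\tau^2\,\overline{\tilde p^2(e_*+e'\tilde p)} .
\]
Choose $\tau=(e_*-e')/2e_*$, and use $e_*+e'\tilde p\le2e_*$ and $\overline{\tilde p^2}=2|\langle u,v\rangle|^2$. This yields
\[
\bar T\ge e_*+\frac{(e_*-e')^2}{e_*}|\langle u,v\rangle|^2 .
\]

The better of the two choices gives $\bar T\ge e_*+c_0D$. Sum over $m$, using $R_{mm}\ge0$ for the $O(\ell)$ sites near the boundary.
\end{proof}

\subsection{Proof of Theorem~\ref{T1}(a) and (b)}

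Fix $\epsilon$ and the corresponding $p_0$. Constants in error terms may now depend on them. Let $\ell$ be the least multiple of $3$ above $5n^{1/7}$, and let $\eta=\ell^{3/2}n^{-1/2}=O(n^{-2/7})$. Write $|f|_\Lambda^2=\sum_{j\in\Lambda}|f_j(z)|^2$, and let $\mathbb P$ be proportional to $|f|^2_\Lambda dz$. Define
\[
\tilde f=\ell f/|f|_\Lambda,\qquad \mathcal E(z)=nQ_\Lambda(\tilde f)/\ell^2,\qquad
\mathcal D_\Lambda(z)=\max_{j,k\in\Lambda}|\mathbf s_j\cdot\mathbf s_k-\cos K\!\cdot\!(j-k)|^2\le4 .
\]

\emph{Step 1: low-energy configurations are near a zero mode.} If two triangles share an edge, their opposite vertices $j,k$ lie on the same sublattice and
\begin{equation}
h_j-h_k=h_\triangle-h_{\triangle'} . \label{apex}
\end{equation}
Choose the zero mode that agrees with $h$ at two adjacent sites. Any site can be reached through a chain of at most $4\ell$ distinct triangles. Hence the mode differs from $h$ by at most $C\sqrt{\ell\,Q_\Lambda(h)}$ at each site.

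Fix an $\eta$-net of the sphere of zero modes, with $O(\eta^{-7})=O(n^2)$ points. Whenever $\mathcal E(z)\le10$, some $\varphi$ in the net satisfies $|\tilde f_j-\varphi_j|\le C\eta$ throughout $\Lambda$.

\emph{Step 2: comparison with $R_\varphi$.} For $j\in B$ let $\alpha_j$ be the coordinate \eqref{alpha} of $z_j$ about $\varphi_j$. Since $\tilde f_j$ is parallel to $z_j$,
\[
|\alpha_j|\le C\eta,\qquad \tilde\alpha_j:=\langle\varphi_j^\perp,\tilde f_j\rangle/p_j=\alpha_j+O(\eta^2).
\]
By Eq.~\eqref{R}, $Q_\Lambda(\tilde f)\ge\tilde\alpha^\dagger R\tilde\alpha$. Using $R\le18$, $\mathcal E\le10$ and $\sqrt n\,\eta^2\to0$, we obtain
\begin{equation}
\mathcal E(z)\ge n'\alpha^\dagger R_\varphi\alpha/\ell^2-o(1). \label{cmp}
\end{equation}

Also $\mathcal D_\Lambda\le C(D(\varphi)+\eta^2)$. This is trivial if $D\ge1/16$. Otherwise all $p_j\ge\frac12$, and it follows from $\langle\varphi_j,\varphi_k\rangle=\cos K\!\cdot\!(j-k)+O(\sqrt D)$, $\mathbf s_j\cdot\mathbf s_k=2|\langle z_j,z_k\rangle|^2-1$ and $2K\equiv-K$.

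\emph{Step 3: removing an exceptional set.} Apply Lemma~\ref{L1} to each point of the net, with $\rho=C\eta$ and $\gamma=\epsilon\ell^2$. We have $\tr R^2\le324\ell^2$ and $n\eta^4\to0$. The union of the resulting events therefore has probability at most
\[
Cn^2\exp[-\ell^2(\epsilon^2/648-o(1))]\to0 .
\]
Outside this union, Eq.~\eqref{cmp} and Lemma~\ref{L2} give
\begin{equation}
\mathcal E(z)\ge e_*+c_0D(\varphi)-3\epsilon\qquad\text{whenever }\mathcal E(z)\le10 . \label{pt}
\end{equation}
It follows that $\mathcal E\ge e_*+c_1\mathcal D_\Lambda-4\epsilon$ there, for an absolute constant $c_1\in(0,1]$ and large $n$. The same inequality is trivial when $\mathcal E>10$. As $\mathcal E\ge0$ everywhere, for large $n$
\begin{equation}
n\int Q_\Lambda(f)\,dz\ge\int|f|_\Lambda^2\,(e_*+c_1\mathcal D_\Lambda-5\epsilon)\,dz . \label{cluster}
\end{equation}
All these estimates are uniform in the state and in $L>\ell$.

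\emph{Step 4: summing over translates.} Each triangle lies in $(\ell-1)^2$ translates of $\Lambda$, and each site lies in $\ell^2$. At least $\ell^2/4$ translates contain the disc of radius $\ell/5$ about a given site $i$. Let $\mathcal D_i$ be the maximum defining $\mathcal D_\Lambda$, taken over that disc. Summing Eq.~\eqref{cluster} gives, for \emph{every} one-hole state,
\begin{equation}
n\mathcal Q\ge(e_*-5\epsilon)\|f\|^2+\frac{c_1}4\sum_i\int|f_i|^2\mathcal D_i\,dz .
\end{equation}
Since $\epsilon$ is arbitrary, Eqs.~\eqref{exact} and \eqref{HJ} give the lower bound in (a). For ground states, Eq.~\eqref{Qup} forces the last sum to vanish in the limit.

Finally, the upper symbol of $\mathbf S_j$ is $(S+1)\mathbf s_j$~\cite{Lieb}, so
\begin{equation}
g(r,r')=\frac{(S+1)^2}{\|f\|^2}\sum_i\int|f_i|^2\,\mathbf s_{i+r}\cdot\mathbf s_{i+r'}\,dz . \label{gsym}
\end{equation}
Part (b) follows by the Cauchy--Schwarz inequality.

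\subsection{Proof of Theorem~\ref{T1}(c)}

Let $|z_j\wedge z_k|=|\langle z_j^\perp,z_k\rangle|=\frac12|\mathbf s_j-\mathbf s_k|$, and put
\[
G=\sum_i|f_i|^2\,|z_{i+r}\wedge z_{i+r'}|^2 .
\]
Let $G_\Lambda$ be the sum restricted to sites at least a fixed distance $r_0(r,r')$ inside $\Lambda$.

Since $f_j$ is parallel to $z_j$, we have $|f_i|\,|z_i\wedge z_j|\le|f_i-f_j|$. The sites $i$, $i+r$ and $i+r'$ are joined by boundedly many steps of the type \eqref{apex}. The triangle inequality therefore gives $G_\Lambda\le C_2Q_\Lambda(f)$, with $C_2$ depending only on $r,r'$.

If $B=\Lambda$, define $\alpha^\dagger R'\alpha=\sum_ip_i|\alpha_{i+r}-\alpha_{i+r'}|^2$, over the same sites as $G_\Lambda$. Any $h$ allowed in Eq.~\eqref{R} obeys $\sqrt{p_j}\,|\alpha_j-\alpha_k|\le|h_j-h_k|$ for $j,k$ on the same sublattice. Hence $R'\le C_2R$, after enlarging $C_2$ if necessary. Also $\tr R'\le2\ell^2$.

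Fix $\lambda>0$ such that $\lambda C_2\le\frac12$ and $(1-\lambda C_2)(e_*+c_0/16)\ge e_*$. We claim that, outside a set of vanishing probability,
\[
n\,(Q_\Lambda-\lambda G_\Lambda)\ge(e_*-2\lambda-3\epsilon)\,|f|^2_\Lambda .
\]
There are three cases.
\begin{itemize}
\item If $\mathcal E>10$, use $Q_\Lambda-\lambda G_\Lambda\ge Q_\Lambda/2$.
\item If $\mathcal E\le10$ and $D(\varphi)\ge1/16$, use Eq.~\eqref{pt} and the choice of $\lambda$.
\item Otherwise $B=\Lambda$ and $G_\Lambda(\tilde f)=(1+O(\eta))\,\alpha^\dagger R'\alpha$. Repeat Step 3 with the nonnegative matrix $R-\lambda R'$, whose trace is at least $\ell^2(e_*-2\lambda-\epsilon)$.
\end{itemize}
On the exceptional set $Q_\Lambda-\lambda G_\Lambda\ge0$. Integrate, sum over translates, use Eq.~\eqref{Qup}, and let $\epsilon\to0$ at fixed $\lambda$. This gives $\int G\,dz/\|f\|^2\le(2+o(1))/n$. By Eq.~\eqref{gsym},
\[
g(r,r')\ge(S+1)^2\Big[1-\frac{2+o(1)}S\Big]=S^2-o(S).
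\]
Since always $g\le S^2$, part (c) follows. \qed

\section{Proof of Theorem~\ref{T2}}\label{AppC}

We use the standard coherent-state calculus~\cite{Lieb,Simon}. For a fixed polynomial in the operators $\mathbf S_j/S$, the expectation in a normalized state $F$ equals the integral of the corresponding classical polynomial against $|F|^2dz$, up to $O(1/S)$.

The $120^\circ$ product state gives $E_0\le-\frac32JS^2N$. Therefore
\begin{equation}
\frac1N\int|\Psi_0|^2\sum_\triangle|\mathbf s_\triangle|^2dz=6+\frac{4E_0}{NJ(S+1)^2}\le\frac{12}S . \label{tri}
\end{equation}
Three unit vectors with a small sum are within $C|\mathbf s_\triangle|$ of a $120^\circ$ triple. By Eq.~\eqref{apex}, the spins on any fixed patch are then within $C\sum_{\triangle\subset\text{patch}}|\mathbf s_\triangle|$ of a $120^\circ$ pattern.

Let $O_j$ be $2\times2$ matrices whose entries are polynomials in the operators $\mathbf S_m/S$ near $j$. Define
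\[
V_\tau[O]=N^{-1/2}\sum_{j,\sigma}e^{-ik\cdot j}c_{j\sigma}(O_j)_{\sigma\tau}\Psi_0,\qquad V_\tau[1]=c_{k\tau}\Psi_0 .
\]
The matrix $(P_j)_{\sigma\tau}=c^\dagger_{j\sigma}c_{j\tau}$ is linear in $\mathbf S_j/S$, with classical symbol $z_jz_j^\dagger$. Different hole positions are orthogonal, so
\[
\sum_\tau\|V_\tau[O]\|^2=N^{-1}\sum_j\langle\tr O_j^\dagger P_jO_j\rangle .
\]
Moreover,
\[
(H-E_0)V_\tau[O]=V_\tau[t\mathcal LO+JS\mathcal L'O],\qquad(\mathcal LO)_j=\sum_\delta e^{-ik\cdot\delta}P_{j+\delta}O_{j+\delta}.
\]
Here $JS\mathcal L'O$ collects the commutators of $H_J$ with $c_j$ and $O_j$. Thus $\mathcal L'O$ is again a local polynomial in $\mathbf S_m/S$ with bounded coefficients.

Consequently $(H-E_0-\omega_+)(H-E_0-\omega_-)c_{k\tau}\Psi_0$ equals $V_\tau[O^*]$, with $O^*=(t\mathcal L-\omega_+)(t\mathcal L-\omega_-)1$, up to an error of norm $O(|t|JS+J^2S^2)$.

On a $120^\circ$ pattern take $z_j=ue^{iK\cdot j}+ve^{-iK\cdot j}$ with $D=0$. Then
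\[
z_j^\dagger(\mathcal LO)_j=-\frac12\sum_\delta e^{-ik\cdot\delta}z^\dagger_{j+\delta}O_{j+\delta}.
\]
The two plane waves in $z_j^\dagger$ are eigenvectors of this map, with eigenvalues $\omega_\pm/t$. Hence $z_j^\dagger O_j^*=0$ on such patterns. The classical symbol of $\tr O_j^{*\dagger}P_jO_j^*$ is $|z_j^\dagger O_j^*|^2$, and is therefore at most $Ct^4\sum_{\triangle\text{ near }j}|\mathbf s_\triangle|^2$. Equation~\eqref{tri} now gives Eq.~\eqref{m4}.

The first moment is $tN^{-1}\sum_j\langle\tr P_j(\mathcal L1)_j\rangle+O(JS)$. On $120^\circ$ patterns $\tr P_jP_{j+\delta}=\frac14$, which gives $\frac t2\sum_\nu\cos k_\nu=\frac12(\omega_++\omega_-)$. By Eq.~\eqref{tri} the error is $O(|t|/\sqrt S)$. This proves Eq.~\eqref{m1}.

It remains to locate the thresholds. Equations~\eqref{exact} and \eqref{HJ}, with $0\le w\le9$, give $E\ge-3t(1+1/n)-3JS$ for $t>0$ and $E\ge-6|t|(1+1/n)-3JS$ for $t<0$. For $t>0$, the spectral weight at $k=K$ supplies the matching upper bound. For $t<0$, confine the hole with a smooth envelope to a fully polarized disc of radius $R_0$, as in Nagaoka's construction~\cite{Nagaoka}. This gives $E\le-6|t|+C(|t|/R_0^2+JS^2R_0^2)$. Let $R_0\to\infty$ slowly. \qed

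\section{Comparison with previous works}

The dispersion $\omega_0$ is the known bare holon band~\cite{Azzouz,Trumper,CCZ,Kraats}, and the threshold $-6|t|$ is Nagaoka's. The contribution of Theorem~\ref{T2} is the error bound in the full model, uniform in $L$ and as $J\to0$.

Theorem~\ref{T1} is the main new result. Sposetti \emph{et al.}~\cite{Sposetti} pointed out the mean-field degeneracy between the ferromagnet and the $120^\circ$ state, and expected Gaussian fluctuations to lift it. We prove this at large $S$, against all competing backgrounds. These include the honeycomb states of Moessner and Sondhi~\cite{MS}, in which the hole avoids one sublattice.

Dressing a classical spiral with one magnon is an established method. It was used recently to locate the instability of the Nagaoka state~\cite{PM,ZB}, and our trial state is of this type. It yields only upper bounds on the energy. Order by disorder in double-exchange models has been studied within spin-wave theory~\cite{SC}. Exact hole-induced antiferromagnetic ground states are known on lattices of corner-sharing simplices~\cite{Kim,Glittum}, where they are valence-bond liquids. Our averaging over clusters follows Anderson~\cite{Anderson}.

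We know of no earlier derivation of Eq.~\eqref{main}, and of no earlier proof that a hole selects $120^\circ$ order on the infinite triangular lattice.

\end{document}
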